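\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Semi-parallel submanifolds in non-flat complex space forms and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semi-parallel submanifold of dimension at least three in a non-flat complex space form is either a parallel Kaehler submanifold or totally real, whatever its codimension. Moreover, it is a second order envelope of parallel submanifolds. Both statements are false for surfaces. We also show that semi-parallel submanifolds of small codimension in complex and quaternionic Grassmannians of rank at least two, and in real Grassmannians of rank at least three, are totally geodesic.
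\end{abstract}

\section{Introduction}

Let $h$ be the second fundamental form of a submanifold $M$, $\bar\nabla$ the van der Waerden--Bortolotti connection and $\bar R$ its curvature. One calls $M$ \emph{parallel} if $\bar\nabla h=0$ and, following Deprez \cite{deprez}, \emph{semi-parallel} if the integrability condition $\bar R\cdot h=0$ of this equation holds. All submanifolds in this paper are smooth, connected and immersed. Completeness is never assumed.

In real space forms the two notions are linked by a theorem of Lumiste (see \cite{lumiste}). It says that $M$ is semi-parallel if and only if it is a \emph{second order envelope} of parallel submanifolds, that is, through each $x\in M$ there passes a parallel submanifold having the same tangent space and second fundamental form at $x$.

Now let $\hat M_m(c)$ be the complex projective or complex hyperbolic space of complex dimension $m$ and holomorphic sectional curvature $4c\ne0$. Its parallel Kaehler submanifolds were determined by Nakagawa and Takagi \cite{nt}, and the classification of its parallel submanifolds was completed by Naitoh. It rests on the following trichotomy.

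\begin{theorem}[\cite{naitoh}]\label{thm:naitoh}
A parallel submanifold of dimension $n\ge2$ in $\hat M_m(c)$ is a Kaehler submanifold, or is Lagrangian in a totally geodesic $\hat M_n(c)$, or lies in a totally geodesic totally real submanifold.
\end{theorem}

For a parallel submanifold, the Codazzi equation shows at once that the tangent spaces are complex or totally real \cite{co}. This argument is not available for semi-parallel submanifolds, and the earlier results known to us all prescribe the position of the tangent spaces with respect to the complex structure. Semi-parallel real hypersurfaces were excluded through the work of Maeda \cite{maeda}, Niebergall and Ryan \cite{nr} and Ortega \cite{ortega}. The Lagrangian case was studied in \cite{cl} and \cite{dvv}. Kon \cite{kon} considered CR-submanifolds with semi-flat normal connection, and De and Loo removed the assumption on the normal connection.

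\begin{theorem}[\cite{deloo}]\label{thm:deloo}
No proper CR-submanifold of CR-dimension at least two in $\hat M_m(c)$ is semi-parallel.
\end{theorem}

This leaves the question whether the theorems of Naitoh and Lumiste hold for arbitrary semi-parallel submanifolds in $\hat M_m(c)$. We answer it without any assumption on the codimension, the tangent spaces or the normal connection.

\begin{theorem}\label{thm:main}
Let $M$ be a semi-parallel submanifold of dimension $n\ge3$ in $\hat M_m(c)$, $c\ne0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is a parallel Kaehler submanifold, totally geodesic if $c<0$.
\item[(b)] $M$ is Lagrangian in a totally geodesic $\hat M_n(c)$.
\item[(c)] At each point, the sum of the tangent space and the first normal space of $M$ is totally real.
\end{enumerate}
\end{theorem}

Class (a) is given by the list in \cite{nt}. Class (b) contains all flat Lagrangian submanifolds, and class (c) all semi-parallel submanifolds of a totally geodesic real form. We do not parametrize these two large classes, but the next theorem identifies their second fundamental forms with those in Naitoh's classification.

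\begin{theorem}\label{thm:envelope}
A submanifold of dimension $n\ge3$ in $\hat M_m(c)$, $c\ne0$, is semi-parallel if and only if it is a second order envelope of parallel submanifolds.
\end{theorem}

Both theorems fail for $n=2$ (see Section~\ref{sec:surfaces}).

\begin{corollary}\label{cor}
Let $M$ be as in Theorem~\ref{thm:main}. Then $M$ is intrinsically semi-symmetric. If $n>m$, then $M$ is a parallel Kaehler submanifold. If $M$ is minimal, then it is parallel.
\end{corollary}

A submanifold is \emph{pseudo-parallel} if $\bar R(X,Y)\cdot h=L\,(X\wedge Y)\cdot h$ for some function $L$, where $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. Our proof also removes the CR hypothesis from the classification of such submanifolds in \cite{deloo}.

\begin{theorem}\label{thm:pseudo}
Let $M$ be a pseudo-parallel submanifold of dimension $n\ge4$ in $\hat M_m(c)$, $c\neq0$, which is neither complex nor totally real. Then $n=2l+1$, and $M$ is an open part of
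\begin{enumerate}
\item[(a)] a geodesic hypersphere, a horosphere or a tube over $\hat M_l(c)$, in a totally geodesic $\hat M_{l+1}(c)$; or
\item[(b)] an invariant submanifold of a geodesic hypersphere in $\hat M_m(c)$, $c>0$.
\end{enumerate}
\end{theorem}

In higher rank, Loo \cite{loo} proved that the complex two-plane Grassmannian $G_2(\mathbb C_{m+2})$, $m\ge3$, has no semi-parallel real hypersurface. Our last result treats higher codimension and arbitrary rank.

\begin{theorem}\label{thm:grass}
Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $k\ge2$, with $k\ge3$ if $\mathbb F=\mathbb R$. A semi-parallel submanifold of real codimension $q\le(m-3)/k$ in $G_k(\mathbb F_{m+k})$ is an open part of a totally geodesic $G_k(\mathbb F_{m'+k})$, $m'\le m$. In particular, $k\dim_{\mathbb R}\mathbb F$ divides $q$. The corresponding statement holds in the noncompact dual.
\end{theorem}

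For $m\ge5$ this contains Loo's theorem. We do not claim that the bound on $q$ is sharp.

The proofs start from a cyclic sum of $\bar R\cdot h$ which is linear in $h$. This sum was used for CR-submanifolds in \cite{deloo}. Here we analyse it for arbitrary Kaehler angles. Exceptional solutions occur at special angles, and we eliminate them by differentiating a $1$-form of Maslov type. Dimension three requires in addition the nonlinear equations and the structure equations.

Sections 2 and 3 contain the basic formulas and the cyclic identity. In Section 4 we treat submanifolds which are neither complex nor totally real, and prove Theorem~\ref{thm:pseudo}. Theorems~\ref{thm:main} and \ref{thm:envelope} are proved in Section 5, and Theorem~\ref{thm:grass} in Section 6.

\section{Submanifolds in $\hat M_m(c)$}

At first let the ambient space be any Riemannian manifold, with curvature tensor $\hat R$. At a point of $M$ we write $T$ and $N$ for the tangent and normal spaces, and $N_1$ for the first normal space, spanned by the values of $h$. Let $\hat R^\top(X,Y)\in\so(T)$ and $\hat R^\perp(X,Y)\in\so(N)$ be the diagonal blocks of $\hat R(X,Y)$. The equations of Gauss, Ricci and Codazzi are
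\begin{align}
R(X,Y)Z&=\hat R^\top(X,Y)Z+A_{h(Y,Z)}X-A_{h(X,Z)}Y,\label{gauss}\\
R^\perp(X,Y)\xi&=\hat R^\perp(X,Y)\xi+h(X,A_\xi Y)-h(Y,A_\xi X),\label{ricci}\\
(\hat R(X,Y)Z)^\perp&=(\bar\nabla_Xh)(Y,Z)-(\bar\nabla_Yh)(X,Z).\label{codazzi}
\end{align}
Let $\mathfrak g$ be the Lie algebra of all $S\in\so(T)\oplus\so(N_1)$ with $Sh(X,Y)=h(SX,Y)+h(X,SY)$. An element of $\mathfrak g$ is determined by its restriction to $T$.

\begin{lemma}\label{lem:g}
Let $M$ be semi-parallel.
\begin{enumerate}
\item[(a)] $R^\perp(X,Y)$ and $\hat R^\perp(X,Y)$ preserve $N_1$, and the restriction of $\bar R(X,Y)=R(X,Y)\oplus R^\perp(X,Y)$ to $T\oplus N_1$ lies in $\mathfrak g$.
\item[(b)] For $S\in\mathfrak g$, the conditions $S\cdot R=0$ and $S\cdot\hat R^\top=0$ are equivalent. They imply that, on $N_1$,
\[
[S,\hat R^\perp(X,Y)]=\hat R^\perp(SX,Y)+\hat R^\perp(X,SY).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
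Statement (a) follows from $\bar R\cdot h=0$ and (\ref{ricci}). The terms quadratic in $h$ in (\ref{gauss}) and (\ref{ricci}) are $\mathfrak g$-invariant, which gives the equivalence in (b). If $S\cdot R=0$, then the element $[S,\bar R(X,Y)]-\bar R(SX,Y)-\bar R(X,SY)$ of $\mathfrak g$ vanishes on $T$, hence on $N_1$. Now use (\ref{ricci}).
\end{proof}

We shall combine this lemma with two elementary facts about a subspace $V\subset N$ of dimension at least three. An $\so(V)$-invariant subspace of $N$ either contains $V$ or is orthogonal to $V$. A skew-symmetric endomorphism commuting with $\so(V)$ vanishes on $V$.

From now on, until Section 6, the ambient space is $\hat M_m(c)$ unless stated otherwise. We write $JX=PX+FX$ and $J\xi=-F^*\xi+f\xi$ for the tangential and normal parts. Then $P$ and $f$ are skew-symmetric, $F^*F=I+P^2$ and $fF=-FP$. Put
\[
\D=\ker F,\quad \D^\perp=F^*N,\quad \K=\ker P,\quad \E=PT,\quad \nu=\ker F^*.
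\]
Thus $T=\D\oplus\D^\perp=\E\oplus\K$, $\K\subset\D^\perp$ and $N=FT\oplus\nu$. Also $f=J$ on $\nu$, and $\ker f=F\K$. We denote the $\nu$-component of $h$ by $h^\nu$. The submanifold is complex if $F=0$ and totally real if $P=0$. With $\Omega(X,Y)=\la PX,Y\ra$ we have
\begin{align*}
\hat R^\top(X,Y)&=c\{X\wedge Y+PX\wedge PY-2\Omega(X,Y)P\},\\
\hat R^\perp(X,Y)&=c\{FX\wedge FY-2\Omega(X,Y)f\},\\
(\hat R(X,Y)Z)^\perp&=c\{\Omega(Y,Z)FX-\Omega(X,Z)FY-2\Omega(X,Y)FZ\}.
\end{align*}
Define $C(X,Y,Z)=\la h(X,Y),FZ\ra$ and $B_\xi=A_{f\xi}+A_\xi P$. Since $J$ is parallel,
\begin{gather}
\beta_W(Y,Z):=\la(\nabla_WP)Y,Z\ra=C(W,Z,Y)-C(W,Y,Z),\label{dP}\\
(\bar\nabla_ZF)W=fh(Z,W)-h(Z,PW),\quad \la(\bar\nabla_ZF)W,\xi\ra=-\la B_\xi W,Z\ra.\label{dF}
\end{gather}
From (\ref{dP}) and $fF=-FP$ we get
\begin{equation}\label{star}
\beta_Z(PY,Y)=-\la B_{FY}Y,Z\ra,
\end{equation}
and (\ref{codazzi}) gives
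\begin{multline}\label{dC}
(\nabla_XC)(Y,Z,U)-(\nabla_YC)(X,Z,U)=\la\hat R(X,Y)Z,FU\ra\\
+\la h(Y,Z),(\bar\nabla_XF)U\ra-\la h(X,Z),(\bar\nabla_YF)U\ra.
\end{multline}
For a parallel distribution $\mathcal L$ with orthonormal frame $\{E_j\}$, we define a $1$-form on $M$ by $\sigma_{\mathcal L}(X)=\sum_jC(X,E_j,E_j)$. Summing the left side of (\ref{dC}) over $Z=U=E_j$ gives $d\sigma_{\mathcal L}(X,Y)$. We write $\sigma=\sigma_{TM}$.

\begin{lemma}\label{lem:sigma}
Suppose that $P$ and $F$ vanish nowhere.
\begin{enumerate}
\item[(a)] If $PX\ne0$ and $\bar\nabla_XF=\bar\nabla_{PX}F=0$, then $d\sigma(X,PX)\ne0$.
\item[(b)] $\bar\nabla F$ does not vanish identically.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), equation (\ref{dC}) gives
\[
d\sigma(X,PX)=-2c\{\|FPX\|^2+\|PX\|^2\trace F^*F\}\neq0.
\]
Suppose that $\bar\nabla F=0$. Then $P^2$ is parallel, and so is $\E$. By (\ref{dF}), $h(PX,Y)=fh(X,Y)=h(X,PY)$. The middle expression shows that $\sigma(PX)=\sum_j\la h(X,E_j),FPE_j\ra$, and the last one shows that $\sigma(PX)$ is the negative of this sum. So $\sigma$ vanishes on the integrable distribution $\E$. Then $d\sigma$ vanishes on $\E$, contrary to (a).
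\end{proof}

\section{The cyclic identity}

We denote by $\mathfrak S$ the cyclic sum over $X,Y,Z$.

\begin{lemma}[cf.\ \cite{deloo}]
A pseudo-parallel submanifold of any Riemannian manifold satisfies
\begin{equation}\label{cyc}
\mathfrak S\{\hat R^\perp(X,Y)h(Z,W)-h(Z,\hat R^\top(X,Y)W)\}=0.
\end{equation}
\end{lemma}
\begin{proof}
We have $\mathfrak S((X\wedge Y)\cdot h)(Z,W)=0$. Hence, by the Bianchi identity, $\mathfrak S\{R^\perp(X,Y)h(Z,W)-h(Z,R(X,Y)W)\}=0$. When (\ref{gauss}) and (\ref{ricci}) are inserted, the terms cubic in $h$ cancel in pairs.
\end{proof}

Let $\gamma_\xi(Y,Z)=\la B_\xi Y,Z\ra-\la B_\xi Z,Y\ra$ and $X^\flat=\la X,\cdot\ra$. In $\hat M_m(c)$, the $\xi$-component of (\ref{cyc}) is the identity of $3$-forms
\begin{equation}\label{L}
(F^*\xi)^\flat\wedge\beta_W-(PW)^\flat\wedge\gamma_\xi+2\,\Omega\wedge(B_\xi W)^\flat=0.
\end{equation}
We extend all tensors, including the metric, complex multilinearly. Let $X,Y,Z,W$ be eigenvectors of $P$ with eigenvalues $ix,iy,iz,iw$, let $f\xi=-it\xi$, and put $h_\xi=\la h,\xi\ra$. Then (\ref{L}) reads
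\begin{multline}\label{E}
\mathfrak S\{\la FX,\xi\ra\beta_W(Y,Z)+w(y-z)\la W,X\ra h_\xi(Y,Z)\\
-2x(w-t)\la X,Y\ra h_\xi(W,Z)\}=0.
\end{multline}
One may take $\xi=FU$ with $PU=itU$, and then $\la FX,\xi\ra=(1-t^2)\la X,U\ra$. One may also take $\xi\in\nu\otimes\mathbb C$ with $t=\pm1$.

\begin{lemma}\label{lem:B}
Suppose that $\rank P\ge4$ at a point.
\begin{enumerate}
\item[(a)] Let $\xi\in N$ and $u=F^*\xi$. If $\Omega$ has rank at least four on $u^\perp$, then there are $\lambda\in\mathbb R$ and $v\in T$ such that, for all $W\in T$,
\begin{gather}
B_\xi W=\lambda PW+\la v,W\ra u,\label{B1}\\
u^\flat\wedge\{\beta_W-(PW)^\flat\wedge v^\flat+2\la v,W\ra\Omega\}=0.\label{B2}
\end{gather}
\item[(b)] If $B_\xi$ and $B_{f\xi}$ are multiples of $P$, then $B_{f\xi}=0$.
\item[(c)] $B_\xi=0$ for $\xi\in\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Restrict all forms to $V=u^\perp$, so that the first term of (\ref{L}) disappears. For $W\in V$, contraction with $W$ gives
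\[
(PW)^\flat\wedge\{\gamma_\xi(W,\cdot)+2(B_\xi W)^\flat\}+2\la B_\xi W,W\ra\Omega=0 .
\]
Since $\Omega$ is not decomposable, $\la B_\xi W,W\ra=0$. So $\gamma_\xi(W,\cdot)=2(B_\xi W)^\flat$, and then $(PW)^\flat\wedge(B_\xi W)^\flat=0$. Two linear maps $V\to V^*$ with pointwise dependent values are proportional when one of them has rank at least two. Hence $\gamma_\xi=2\lambda\Omega$ on $V$ for some $\lambda$.

For arbitrary $W\in T$, (\ref{L}) now gives $\Omega\wedge(B_\xi W-\lambda PW)^\flat=0$ on $V$. Thus $B_\xi W-\lambda PW\in\mathbb Ru$, which is (\ref{B1}). It follows that $\gamma_\xi=2\lambda\Omega+v^\flat\wedge u^\flat$ on $T$, and (\ref{L}) becomes (\ref{B2}).

(b) Let $B_\xi=\lambda P$ and $B_{f\xi}=\lambda'P$. Since $A_{f\xi}=-(A_\xi-\lambda I)P$ is symmetric, $A_\xi-\lambda I$ anticommutes with $P$, and hence so does $A_{f\xi}$. For the same reason $A_{f\xi}-\lambda'I$ anticommutes with $P$. So $\lambda'=0$.

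(c) Apply (a) with $u=0$, and then (b).
\end{proof}

\section{Submanifolds which are neither complex nor totally real}

In Sections 4.1--4.5 we suppose that $M$ satisfies (\ref{cyc}), that $n\ge3$, and that $P$ and $F$ are nonzero and of constant rank. The arguments are local, and we pass to open subsets whenever convenient. Semi-parallelism is assumed only in Sections 4.4 and 4.5.

\subsection{The case: $\rank P\ge4$ and $n\ge5$}

\begin{lemma}\label{lem:high}
In this case $\dim\D^\perp=1$. If $e_0$ is a unit vector in $\D^\perp$, then $A_{Je_0}$ is a multiple of the identity on $\D$, and for some function $\alpha$,
\begin{equation}\label{hopf}
h(X,e_0)=\alpha\la X,e_0\ra Je_0,\qquad X\in T.
\end{equation}
\end{lemma}
\begin{proof}
Call $\xi\in N$ \emph{good} if $u=F^*\xi\ne0$ and $\Omega$ has rank at least four on $u^\perp$. If $\rank P\ge6$, it suffices that $u\ne0$. If $\rank P=4$, then $0\neq\K\subset F^*N$ and it suffices that $u\notin\E$. So the good vectors form an open dense set. We claim that $v=0$ in Lemma~\ref{lem:B}(a) for every good $\xi$.

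Suppose first that $\D$ contains a unit vector $Y$. By (\ref{star}), $\beta_v(PY,Y)=0$. Evaluating (\ref{B2}) with $W=v$ on $(u,PY,Y)$, we obtain
\[
\la v,Y\ra^2+\la v,PY\ra^2+2\|v\|^2=0,
\]
so $v=0$.

Suppose next that $\D=0$. Let $\xi$, $\xi'$ and $\xi''=\xi+\xi'$ be good, with $u,u'$ independent. By (\ref{B1}), in the obvious notation,
\[
(\lambda+\lambda'-\lambda'')PW+\la v-v'',W\ra u+\la v'-v'',W\ra u'=0 .
\]
As $\rank P\ge4$, this forces $v=v''=v'$. Any two good vectors can be compared in this way with a generic third one, so $v$ does not depend on $\xi$. Hence (\ref{B2}) holds for all $u\in T$, and the $2$-form in braces vanishes. Now (\ref{star}) with $Z=Y$ and $FY$ good gives $3\|PY\|^2\la v,Y\ra=-\|FY\|^2\la v,Y\ra$. Such $Y$ are dense in $T$, and the claim follows.

By density, $B_\xi=\lambda(\xi)P$ for a linear form $\lambda$ on $N$, and $u^\flat\wedge\beta_W=0$ for all $u\in\D^\perp$. By Lemma~\ref{lem:B}(b), $\lambda\circ f=0$. So $\lambda=\la\cdot,FU\ra$ with $U\in\K$, and (\ref{star}) becomes
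\begin{equation}\label{U}
\beta_Z(PY,Y)=-\la Y,U\ra\la PY,Z\ra.
\end{equation}
If $\dim\D^\perp\ge3$, then $\beta=0$ and so $U=0$. If $\dim\D^\perp=2$, then either $\K=0$ or $\K=\D^\perp$. In the latter case $\beta_Z\in\Lambda^2\K^*$, so the left side of (\ref{U}) vanishes. In both cases $U=0$ again. Thus $\dim\D^\perp\ge2$ implies $\bar\nabla F=0$ everywhere, contrary to Lemma~\ref{lem:sigma}(b).

Therefore $\D^\perp=\K=\mathbb Re_0$. We have $A_{Je_0}P=\lambda(Je_0)P$, and $A_{J\xi}=-A_\xi P$ for $\xi\in\nu$. These equations give the remaining statements.
\end{proof}

\subsection{The case: $\rank P=n=4$}

\begin{lemma}\label{lem:four}
This case does not occur.
\end{lemma}
\begin{proof}
At a point, choose a basis $\e_1,\bar\e_1,\e_2,\bar\e_2$ of $T\otimes\mathbb C$ with $P\e_1=ia\e_1$, $P\e_2=ib\e_2$ and $\la\e_j,\bar\e_j\ra=1$, all other products being zero. Here $0<|a|,|b|\le1$. We fix neither the signs nor the order of $a,b$. So our conclusions remain valid when $\e_1,\e_2$ are interchanged, or when one of them is replaced by its conjugate. Abbreviate the basis to $1,\bar1,2,\bar2$ and put
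\begin{gather*}
y_1=C(1,1,\bar1),\quad y_2=C(1,\bar1,1),\quad y_3=C(2,\bar2,1),\quad y_4=C(1,2,\bar2),\\
x_1=C(1,1,2),\qquad x_2=C(1,2,1).
\end{gather*}
Up to these changes of basis, the only other component of $C$ is $C(1,1,1)$. Equation (\ref{E}) with $\xi=FU$ gives the following relations.
\[
\begin{array}{c|l}
(X,Y,Z;W,U)&\\ \hline
(2,\bar2,1;\bar1,1)&-2ab\,y_3+4ab\,y_2=0\\
(2,\bar2,\bar1;1,1)&(1-a^2)\beta_1(2,\bar2)+2ab\,y_3=0\\
(2,\bar2,1;1,\bar1)&(1-a^2)\beta_1(2,\bar2)-4ab\,y_1=0\\
(1,\bar1,2;1,\bar2)&(1-b^2)(y_2-y_1)-a(3a+b)y_4=0\\
(1,\bar1,\bar2;2,1)&(1-a^2)(y_4-y_3)+2ab\,y_2-2a(b-a)y_3=0\\
(1,\bar1,2;1,1)&(1-a^2)(x_1-x_2)+a(b-a)x_2=0\\
(2,\bar2,1;2,1)&3b(a-b)x_2=0
\end{array}
\]
The first three give $y_3=2y_2=-2y_1$. The next two then become
\[
(1-b^2)y_3=a(3a+b)y_4,\qquad(1-a^2)y_4=(1-3a^2+ab)y_3 .
\]
Hence $g(a,b)y_3=0$, where $g(a,b)=(1-a^2)(1-b^2)-a(3a+b)(1-3a^2+ab)$. Replacing $\e_2$ by $\bar\e_2$ leaves $y_3$ unchanged, so also $g(a,-b)y_3=0$. As $g(a,-b)-g(a,b)=2ab\neq0$, we get $y_1=y_2=y_3=0$. Since $1-a^2$ and $3a+b$ cannot both vanish, $y_4=0$. Thus every component of $C$ containing a conjugate pair is zero. In particular $\sigma=0$ on $M$.

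The last two relations give $(a-b)x_2=0$ and $(1-a^2)(a-b)x_1=0$. For basis vectors $Z,W,U$ we have
\[
\la(\bar\nabla_ZF)W,FU\ra=-i(w-t)C(W,Z,U).
\]
By what we have shown, this can be nonzero only if $Z$ has eigenvalue $\pm i$. Together with Lemma~\ref{lem:B}(c), this shows that $\bar\nabla_XF=0$ for all $X\in\D^\perp$. Since $\sigma=0$, we have a contradiction to Lemma~\ref{lem:sigma}(a).
\end{proof}

\subsection{The case: $\rank P=2$}

Choose an orthonormal frame $e_1,e_2$ of $\E$ with $Pe_1=ae_2$, $0<a\le1$. Put $\e=(e_1-ie_2)/\sqrt2$, so that $P\e=ia\e$. Let $Z,U\in\K$, and let $W$ be $\e$, $\bar\e$ or a vector in $\K$, so that $w=a$, $-a$ or $0$. Equation (\ref{E}) with $(X,Y)=(\e,\bar\e)$ gives, for $\xi=F\e$, $\xi=FU$ and $\xi\in\nu\otimes\mathbb C$ respectively,
\begin{align}
(1-a^2)\beta_W(Z,\e)&=a(3w-2a)C(W,Z,\e),\label{r1}\\
\la Z,U\ra\beta_W(\e,\bar\e)&=3aw\,C(W,Z,U),\label{r2}\\
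0&=(3w-2t)h_\xi(W,Z).\nonumber
\end{align}
The eigenspaces of $J$ are maximal isotropic in $\nu\otimes\mathbb C$. So the last equation means that
\begin{equation}\label{r3}
h^\nu(\K,\K)=0,\quad Jh^\nu(\e,Z)=ih^\nu(\e,Z),\quad(3a-2)h^\nu(\e,Z)=0.
\end{equation}

\begin{lemma}\label{lem:two}
If $\rank P=2$, then $\K$ is not parallel on any open set, and $n=3$.
\end{lemma}
\begin{proof}
Suppose that $\K$ is parallel. Then $\beta_W(Z,\cdot)=0$ for $Z\in\K$. By (\ref{r1}) and (\ref{dP}), $C(W,Z,\e)=C(W,\e,Z)=0$. With (\ref{r3}) this gives
\[
h(\K,\K)\subset F\K,\qquad h(\E,T)\perp F\K,\qquad h(\E,\K)\subset\nu.
\]
For unit vectors $X\in\E$ and $Z\in\K$, the Gauss equation yields
\[
0=\la R(X,Z)Z,X\ra=c-\|h(X,Z)\|^2.
\]
Hence $a=2/3$ and $Jh(e_1,Z)=h(e_2,Z)$, by (\ref{r3}). The form $\sigma_\K$ vanishes on the integrable distribution $\E$. Since $(\bar\nabla_XF)Z=Jh(X,Z)$, equation (\ref{dC}) gives
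\[
0=d\sigma_\K(e_1,e_2)=(n-2)(-2ac+2c),
\]
which is false.

If $n\ge4$, take $X\in\E$ and orthonormal $Y,Z\in\K$. Evaluating (\ref{L}) with $\xi=FY$ on $(X,Y,Z)$ gives $\beta_W(Z,X)=0$. This says that $P\nabla_WZ=0$ for all sections $Z$ of $\K$, so $\K$ would be parallel. Hence $n=3$.
\end{proof}

\subsection{The case: $\dim\D^\perp=1$}

\begin{lemma}\label{lem:hopf}
If $\dim\D^\perp=1$, then $M$ is not semi-parallel.
\end{lemma}
\begin{proof}
Equation (\ref{hopf}) holds by Lemma~\ref{lem:high} if $n\ge5$, and by (\ref{r2}) and (\ref{r3}) with $a=1$, $F\e=0$ if $n=3$. Put $A=A_{Je_0}$. In both cases there are unit vectors $e_1$ and $e_2=Pe_1$ in $\D$ with $Ae_j=\lambda_je_j$. By (\ref{dP}) and (\ref{dF}), $\nabla_Xe_0=PAX$ and $\nabla^\perp Je_0=0$. The $Je_0$-component of (\ref{codazzi}) for $(e_1,e_2,e_0)$ is therefore the familiar relation
\begin{equation}\label{hopf2}
2\lambda_1\lambda_2-\alpha(\lambda_1+\lambda_2)=2c.
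\end{equation}
Suppose that $M$ is semi-parallel. Then $R\cdot A=0$, so two eigenvectors of $A$ with distinct eigenvalues span a plane of zero curvature. In particular $(\lambda_j-\alpha)(c+\alpha\lambda_j)=0$.

If $\lambda_1=\lambda_2=\lambda$, then (\ref{hopf2}) gives $\lambda(\lambda-\alpha)=c$. So $\lambda\ne\alpha$ and $c+\alpha\lambda=\lambda^2\ne0$, a contradiction.

If $\lambda_1\ne\lambda_2$, we may assume that $\lambda_1=\alpha$ and $\alpha\lambda_2=-c$. Then (\ref{hopf2}) gives $\alpha^2=-3c$, so $c<0$. For a section $Y$ of $\D$, $(\bar\nabla_XF)Y=-F\nabla_XY$ is orthogonal to $\nu$, that is, $h^\nu(X,PY)=Jh^\nu(X,Y)$. Hence the plane of $e_1,e_2$ has curvature
\[
4c+\lambda_1\lambda_2-2\|h^\nu(e_1,e_1)\|^2\le3c<0,
\]
again a contradiction.
\end{proof}

\subsection{The case: $n=3$ and $\D=0$}

Suppose that $M$ is semi-parallel. We keep the notation of Section 4.3, where now $0<a<1$. Let $e_0$ be a unit section of $\K$, and put
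\begin{gather*}
s=\sqrt{1-a^2},\quad b=1-3a^2,\quad e_+=\e,\quad e_-=\bar\e,\\
\xi_\pm=Fe_\pm/s,\quad\xi_0=Fe_0,\quad h_{jkl}=\la h(e_j,e_k),\xi_l\ra .
\end{gather*}
Conjugation interchanges the indices $+$ and $-$. In either frame the metric has the form $x_+y_-+x_-y_++x_0y_0$. With $w=a,-a,0$ for $j=+,-,0$, equations (\ref{r1}) and (\ref{r2}) read
\[
s\,h_{j+0}=(b+3aw)h_{j0+},\qquad s(h_{j-+}-h_{j+-})=3aw\,h_{j00}.
\]
So there are complex functions $\mu,r$ and real functions $p,\alpha$ such that
\begin{equation}\label{comp}
\begin{gathered}
h_{++0}=\mu,\quad h_{+-0}=(2b-1)p,\quad h_{+00}=br,\quad h_{000}=\alpha,\\
h_{+0+}=s\mu,\quad h_{-0+}=sp,\quad h_{00+}=sr,\\
s(h_{+-+}-h_{++-})=b(1-b)r.
\end{gathered}
\end{equation}
Define connection forms, of which $\rho$ and $\rho'$ are real, by
\[
\omega=\la\nabla e_0,e_+\ra,\ \ i\rho=\la\nabla e_+,e_-\ra,\ \
\omega'=\la\nabla^\perp\xi_0,\xi_+\ra,\ \ i\rho'=\la\nabla^\perp\xi_+,\xi_-\ra.
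\]
We have $\beta_W(e_0,e_+)=ia\,\omega(W)$ and $\beta_W(e_+,e_-)=i\,da(W)$. So (\ref{r1}) and (\ref{r2}) give
\begin{gather}
\omega(e_+)=-ia\mu,\quad\omega(e_-)=5iap,\quad\omega(e_0)=2iar,\label{om}\\
da(e_+)=-3ia^2br,\quad da(e_0)=0.\label{da}
\end{gather}
By (\ref{dF}), $\omega'(e_j)=s\,\omega(e_j)+ia\,h_{j0+}$ and $(ds+is(\rho'-\rho))(e_j)=-2ia\,h_{j+-}$. Hence
\begin{equation}\label{om'}
\begin{gathered}
\omega'(e_+)=0,\quad\omega'(e_-)=6iasp,\quad\omega'(e_0)=3iasr,\\
\rho'(e_0)=\rho(e_0)-2ap.
\end{gathered}
\end{equation}
At points where $br=0$, the Ricci equation and (\ref{comp}) give
\begin{align}
\la R^\perp(e_+,e_0)\xi_0,\xi_+\ra&=s\mu(\alpha-2bp),\label{c1}\\
\la R^\perp(e_+,e_0)\xi_0,\xi_-\ra&=s\{c+p\alpha-|\mu|^2-(2b-1)p^2\}.\label{c2}
\end{align}
If $C$ vanished identically, then $P$ would be parallel, contrary to Lemma~\ref{lem:two}. So we may assume that $C$ vanishes nowhere.

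\begin{lemma}\label{lem:alt}
At each point, either $R=0$ and $R^\perp=0$ on $FT$, or $R(\cdot,e_0)=0$ and $\mu=r=0$.
\end{lemma}
\begin{proof}
The operators $\hat R^\perp(X,e_0)=c\,FX\wedge\xi_0$, $X\in\E$, generate $\so(FT)$. Since $C\ne0$, Lemma~\ref{lem:g}(a) shows that $FT\subset N_1$. It also gives the first alternative if $R=0$. Let $R\ne0$. As $\mathfrak g$ embeds in $\so(3)$, it has dimension one or three.

Suppose that $\mathfrak g\cong\so(3)$, and let $V_d$ be its irreducible module of dimension $d$. The module $N_1$ is a quotient of $S^2T=V_1\oplus V_5$ of dimension at least three, so it is $V_5$ or $V_1\oplus V_5$. Hence $\so(N_1)$ contains only one copy of $V_3$, namely the image of $\mathfrak g$. Both $R^\perp$ and the equivariant map $R^\perp-\hat R^\perp:\Lambda^2T\to\so(N_1)$ take values in this copy, and hence so does $\hat R^\perp$. But the nonzero elements of $\mathfrak g$ have rank four on $N_1$, while $FX\wedge\xi_0$ has rank two.

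So $\mathfrak g=\mathbb RS$. By the symmetry of $R$ in pairs, $R(X,Y)$ is a fixed multiple of $\la SX,Y\ra S$, whence $S\cdot R=0$. By Lemma~\ref{lem:g}(b), $S$ commutes with the Ricci operator $2cI-3cP^2$ of $\hat R^\top$. Thus $Se_0=0$ and $R(\cdot,e_0)=0$.

The same lemma gives $[S,FX\wedge\xi_0]=FSX\wedge\xi_0$. The skew-symmetric operator equal to $FSF^{-1}$ on $FT$ and to zero on $N_1\cap\nu$ satisfies this relation too. Its difference from $S$ commutes with $\so(FT)$, so $SF=FS$. Therefore $C$ is invariant under the rotations of $\E$, and $\mu=r=0$.
\end{proof}

\begin{lemma}\label{lem:three}
If $n=3$ and $\D=0$, then $M$ is not semi-parallel.
\end{lemma}
\begin{proof}
Suppose that it is. After passing to an open subset, there are two cases.

\medskip
\textbf{Case 1.} $r=0$ identically.

By (\ref{r3}), $h^\nu(e_0,e_0)=0$ and $h^\nu(e_+,e_0)$ is isotropic. So the Gauss equation gives
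\[
\la R(e_+,e_0)e_0,e_+\ra=\mu(\alpha-2s^2p).
\]
Compare this with (\ref{c1}), and note that $s^2-b=2a^2\ne0$. We find that $\mu p=0$ in either alternative of Lemma~\ref{lem:alt}. In either alternative we also have $\mathrm{Ric}(e_0,e_0)=0$.

By (\ref{om}), $\nabla_{e_0}e_0=0$ and $\Div e_0=2\operatorname{Re}\omega(e_-)=0$. The standard identity
\[
\Div(\nabla_{e_0}e_0)=e_0(\Div e_0)+\mathrm{Ric}(e_0,e_0)+\trace\big((\nabla e_0)^2\big)
\]
therefore reduces to $0=2a^2(|\mu|^2-25p^2)$. Hence $\mu=p=0$. So $e_0$ is parallel, contrary to Lemma~\ref{lem:two}.

\medskip
\textbf{Case 2.} $r$ vanishes nowhere.

Now the first alternative of Lemma~\ref{lem:alt} holds everywhere. Rotating $e_1,e_2$, we arrange that $r>0$. By (\ref{da}), $a$ is not identically $2/3$. So we may assume that $a\ne2/3$ everywhere, and then $h^\nu(\cdot,e_0)=0$ by (\ref{r3}). With $\Lambda=s(h_{+++}\bar\mu-h_{+--}\mu)$, equations (\ref{gauss}), (\ref{ricci}) and (\ref{comp}) give
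\begin{align*}
0&=\la R(e_+,e_0)e_-,e_+\ra=\Lambda+b\mu r-b^2pr,\\
0&=\la R^\perp(e_+,e_0)\xi_-,\xi_+\ra=\Lambda+s^2\mu r+(b-b^2-s^2)pr.
\end{align*}
Subtracting, we obtain $\mu=p$. If $b=0$ at some point, then (\ref{c1}) and (\ref{c2}) give $p\alpha=0=c+p\alpha$ there. Hence $b$ vanishes nowhere.

Write $\theta=e_+^\flat=\varphi+i\psi$, where $\varphi=e_1^\flat/\sqrt2$ and $\psi=-e_2^\flat/\sqrt2$. Put $\chi=2p\varphi+re_0^\flat$. Then (\ref{om})--(\ref{om'}) give
\[
\omega=2ia\chi-6ap\psi,\qquad\omega'=3ias\chi-6asp\psi,\qquad da=-6a^2br\,\psi .
\]
By (\ref{dF}), $\nabla^\perp\xi_0$ takes values in $F\E$. As the curvatures vanish, we have the structure equations
\[
d\theta=i\rho\wedge\theta-\omega\wedge e_0^\flat,\qquad d\omega=i\rho\wedge\omega,\qquad d\omega'=i\rho'\wedge\omega'.
\]
Since $\psi$ is a nonzero multiple of $da$, we have $d\psi(e_0,e_1)=0$. The first structure equation then gives $\rho(e_0)=-4ap$, and (\ref{om'}) gives $\rho'(e_0)=-6ap$. The imaginary parts of the other two equations are
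\[
d(a\chi)=-3ap\,\rho\wedge\psi,\qquad d(sa\chi)=-2sap\,\rho'\wedge\psi .
\]
Hence $ds\wedge\chi=sp\,(3\rho-2\rho')\wedge\psi$. On $(e_0,e_2)$ the right side vanishes, and the left side equals $-r\,ds(e_2)$. So $da(e_2)=0$, which contradicts $da=-6a^2br\,\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pseudo}}

We now drop the standing assumptions of this section. Let $M_0$ be the open dense subset of $M$ on which the ranks of $P$ and $F$ are locally constant.

Let $M$ be pseudo-parallel and $n\ge4$. By Lemmas~\ref{lem:high}--\ref{lem:two}, on each component of $M_0$ we have $P=0$, $F=0$ or $\dim\D^\perp=1$. So the characteristic polynomial of $P^2$ takes at most three values on $M_0$, and by continuity it is constant on $M$. If $M$ is neither complex nor totally real, it is therefore a proper CR-submanifold of CR-dimension $l=(n-1)/2\ge2$. By \cite[Theorem 1.2]{deloo}, every pseudo-parallel proper CR-submanifold of CR-dimension $l\ge2$ is on the list in Theorem~\ref{thm:pseudo}. \qed

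\medskip
If $M$ is semi-parallel and $n\ge3$, then Lemmas~\ref{lem:high}--\ref{lem:hopf} and \ref{lem:three} leave only $P=0$ or $F=0$ on each component of $M_0$. The same continuity argument gives the following result.

\begin{theorem}\label{thm:dich}
A semi-parallel submanifold of dimension $n\ge3$ in $\hat M_m(c)$, $c\ne0$, is complex or totally real.
\end{theorem}

\section{Complex and totally real semi-parallel submanifolds}

We begin with an application of the classical formula of Simons \cite{simons}.

\begin{lemma}\label{lem:simons}
Let $M$ be minimal and semi-parallel. Suppose that $M$ is complex, or totally real with $h^\nu=0$, or totally real with $C=0$. Then $M$ is parallel, and it is totally geodesic if $c<0$.
\end{lemma}
\begin{proof}
By (\ref{codazzi}), $\bar\nabla h$ is totally symmetric. So the rough Laplacian of $h$ is
\[
(\Delta h)(X,Y)=\sum_j(\bar R(E_j,X)\cdot h)(E_j,Y)=0.
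\]
Let $A_k$ be the shape operators of an orthonormal basis of $N$. Inserting (\ref{gauss}) and (\ref{ricci}) in the middle term, we get
\[
\kappa cA_k=\sum_l\{\trace(A_kA_l)A_l+[A_l,[A_l,A_k]]\},
\]
where $\kappa=n+4$, $n+1$, $n$ in the three cases respectively. The right side is one quarter of the gradient of the quartic
\[
\Psi(h)=\sum_{k,l}\{(\trace A_kA_l)^2+\|[A_k,A_l]\|^2\}.
\]
Pairing with $h$ gives $\kappa c\|h\|^2=\Psi(h)$, so $h=0$ if $c<0$. Pairing with $\bar\nabla_Xh$ gives $2\kappa c\,X\|h\|^2=X\Psi(h)$. The two equations show that $\|h\|$ is constant. Hence $\|\bar\nabla h\|^2=\frac12\Delta\|h\|^2=0$.
\end{proof}

If $M$ is totally real, then $C$ is totally symmetric by (\ref{dP}). We write $C_X=A_{JX}$, so that $h(X,Y)=JC_XY+h^\nu(X,Y)$.

\begin{lemma}\label{lem:real}
Let $M$ be totally real and semi-parallel, $n\ge3$. Then $C$ or $h^\nu$ vanishes identically.
\end{lemma}
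\begin{proof}
Consider a point where $C\ne0$. The operators $\hat R^\perp(X,Y)=c\,JX\wedge JY$ span $\so(JT)$, so $JT\subset N_1$. Every $S\in\mathfrak g$ annihilates the tensor $\hat R^\top(X,Y)=c\,X\wedge Y$. By Lemma~\ref{lem:g}(b),
\[
[S,JX\wedge JY]=JSX\wedge JY+JX\wedge JSY.
\]
As in Lemma~\ref{lem:alt}, it follows that $SJ=JS$ on $T$. Taking $S=\bar R(X,Y)$, we find that $R\cdot C=0$ and $R^\perp(X,Y)JZ=JR(X,Y)Z$. By (\ref{ricci}), the components of the last equation in $JT$ and $\nu$ are
\begin{equation}\label{RC}
R(X,Y)=c\,X\wedge Y+[C_X,C_Y],\qquad[A_\xi,C_Z]=0\quad(\xi\in\nu).
\end{equation}

Suppose that $A_\xi$ is not a multiple of $I$ for some $\xi\in\nu$. Then there is a nontrivial orthogonal splitting $T=T_1\oplus T_2$ preserved by all $C_Z$. For $X\in T_1$ and $Y\in T_2$ we have $C_XY=C_YX\in T_1\cap T_2=0$. Hence $[C_X,C_Y]=0$ and $R(X,Y)=c\,X\wedge Y$. These operators generate $\so(T)$, which annihilates no nonzero cubic form. This contradicts $R\cdot C=0$.

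So $h^\nu=\la\,,\ra\zeta$ for some $\zeta\in\nu$. Comparing (\ref{gauss}) with (\ref{RC}) gives $\|\zeta\|^2X\wedge Y=0$. Thus $h^\nu=0$ wherever $C\ne0$.

At such points we also have $c\,(X\wedge Y)\cdot C=-[C_X,C_Y]\cdot C$. As a tensor in $X,Y$, the left side is an injective linear function of $C$, and the right side is cubic in $C$. So $\|C\|^2\ge\delta|c|$ with $\delta>0$ depending only on $n$. The set where $C\ne0$ is therefore both open and closed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:dich}, $M$ is complex or totally real. A complex submanifold is minimal, so Lemma~\ref{lem:simons} gives (a). Let $M$ be totally real, and apply Lemma~\ref{lem:real}.

If $h^\nu=0$, then $TM\oplus JTM$ is parallel along $M$ for the ambient connection. It contains the first normal spaces, and its fibres are complex, hence curvature invariant. By the codimension reduction theorem \cite{dsv}, such a bundle is tangent to a totally geodesic submanifold containing $M$. This gives (b).

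If $C=0$, then $N_1\perp JT$ and $(\bar\nabla_XF)U=Jh(X,U)$. By (\ref{dC}), the tensor $\la h(Y,Z),Jh(X,U)\ra$ is symmetric in $X,Y$, and hence in all four arguments. It changes sign when the pairs $(Y,Z)$ and $(X,U)$ are interchanged, so it vanishes. This gives (c). \qed

\subsection{Proof of Theorem~\ref{thm:envelope} and Corollary~\ref{cor}}

By (\ref{gauss}) and (\ref{ricci}), the value of $\bar R\cdot h$ at $x$ depends only on $T_xM$ and $h_x$. So a second order envelope of parallel submanifolds is semi-parallel.

For the converse, Theorem~\ref{thm:main} allows us to use the classical construction by Lie triple systems (cf.\ \cite{ferus}, \cite{naitoh}, \cite{jentsch}). There is nothing to prove in case (a). Fix $x\in M$, and put $O=T\oplus JT$ in case (b) and $O=T\oplus N_1$ in case (c). Then $O$ is tangent to a totally geodesic complex, respectively real, space form $M'$. The isometry algebra of $M'$ is $\mathfrak k\oplus O$, where $\mathfrak k=\mathfrak u(O)$, respectively $\so(O)$. Its brackets are $[K,X]=KX$ and $[X,Y]=-\hat R(X,Y)|_O$ for $K\in\mathfrak k$ and $X,Y\in O$.

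For $X\in T$, define $H_X\in\so(O)$ by $H_X(Y+\xi)=h(X,Y)-A_\xi X$. In case (b), $H_X$ commutes with $J$ because $C$ is symmetric. So $H_X\in\mathfrak k$ in both cases. Put $\tilde X=H_X+X$. Equations (\ref{gauss}), (\ref{ricci}) and $\bar R\cdot h=0$ give
\[
[\tilde X,\tilde Y]=-\bar R(X,Y)|_O,\qquad[\bar R(X,Y)|_O,\tilde Z]=\widetilde{R(X,Y)Z}.
\]
Hence $\tilde T+[\tilde T,\tilde T]$ is a subalgebra. The orbit of $x$ under the corresponding connected group has tangent space $T$. Its second fundamental form at $x$ is $h$, since the Killing field $\tilde X$ has value $X$ and covariant derivative $H_X$ at $x$.

The map equal to $-I$ on $T$ and to $I$ on $O\cap N$ is the differential of an isometry of $M'$, antiholomorphic in case (b). This isometry takes $\tilde X$ to $-\tilde X$, so it preserves the orbit. Therefore the covariant derivative of the second fundamental form of the orbit vanishes at $x$, and by homogeneity everywhere. This proves Theorem~\ref{thm:envelope}.

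The orbit is locally symmetric and has the same curvature tensor at $x$ as $M$, while in case (a) $M$ itself is locally symmetric. So $R\cdot R=0$. The other statements of Corollary~\ref{cor} follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:simons}. \qed

\subsection{The case: $n=2$}\label{sec:surfaces}

We show that every real tangent plane of $\hat M_2(c)$ is tangent to a semi-parallel surface. In normal coordinates, write a surface tangent to the plane as the graph of a map $\Phi(x_1,x_2)\in\mathbb R^2$, and put $h_{jk}=h(\partial_j,\partial_k)$. The conditions $R=0$ and $R^\perp=0$ are two analytic equations, both affine in $h_{22}$. At the origin their linear parts in $h_{22}$ are, up to sign, $\la h_{11},h_{22}\ra$ and $\det(h_{12},h_{22})$.

Choose analytic Cauchy data on $x_2=0$ with $h_{11}=h_{12}\ne0$ at the origin. Then the equations can be solved for $\partial_2^2\Phi$, and the Cauchy--Kovalevskaya theorem provides a surface with $\bar R=0$. If the plane is neither complex nor totally real, it is tangent to no parallel surface. So Theorems~\ref{thm:main} and \ref{thm:envelope} fail for $n=2$.

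\section{Semi-parallel submanifolds in $G_k(\mathbb F_{m+k})$}

In this section $M$ is as in Theorem~\ref{thm:grass}. We identify an ambient tangent space with the space of $m\times k$ matrices over $\mathbb F$, in such a way that $\la X,Y\ra=\operatorname{Re}\trace X^*Y$ and
\[
\hat R(X,Y)Z=c\{(XY^*-YX^*)Z+Z(Y^*X-X^*Y)\}.
\]
Here $c>0$ for the Grassmannian and $c<0$ for its dual.

Let $\mathcal S\subset\mathbb F^m$ be the $\mathbb F$-orthogonal complement of the columns of all normal vectors. Then $\dim_{\mathbb F}\mathcal S\ge m-kq\ge3$. Let $T'\subset T$ consist of the matrices with columns in $\mathcal S$, and let $T''$ be its orthogonal complement in $T$. We have $X^*Z=0$ for $X\in T'$ and $Z\in T''\oplus N$, and so $\hat R^\perp(T',T'')=0$. Below, $u_1,u_2,u_3$ are arbitrary $\mathbb F$-orthonormal columns in $\mathcal S$, and $x,y,z,w$ are rows of length $k$. Note that $\hat R^\perp(u_1x,u_2y)=0$.

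\begin{lemma}\label{lem:eta}
There is $\eta\in N$ such that $h(X,Y)=\la X,Y\ra\eta$ for all $X\in T'$ and $Y\in T$. Moreover, $\eta\kappa\in T$ for every skew-Hermitian $k\times k$ matrix $\kappa$.
\end{lemma}
\begin{proof}
Equation (\ref{cyc}) for $(X,Y,Z,W)=(u_1x,u_2x,u_3z,u_1w)$, with $xx^*=1$ and $zx^*=0$, gives $h(u_3z,u_2w)=0$. Applying this to the orthogonal pair $u_1\pm u_2$, we get $h(u_1z,u_1w)=h(u_2z,u_2w)$. Since $\dim\mathcal S\ge3$, the form $h(uz,uw)$ is the same for all unit columns $u\in\mathcal S$. In particular it is unchanged when $z,w$ are multiplied on the left by a unit scalar. Hence
\[
h(uz,uw)=\ell(z^*w+w^*z)
\]
for a real linear map $\ell$ from the Hermitian matrices to $N$.

Next, (\ref{cyc}) for $(u_1x,u_1y,u_2z,u_2w)$ gives
\begin{equation}\label{ell}
(\ell(\Sigma)\kappa)^\perp=\ell([\Sigma,\kappa]),
\end{equation}
where $\Sigma=z^*w+w^*z$ and $\kappa=y^*x-x^*y$. By linearity this holds for all Hermitian $\Sigma$ and skew-Hermitian $\kappa$. In terms of matrix units, take $\Sigma=E_{11}-E_{22}$ and $\kappa=E_{12}-E_{21}$. Then $[[\Sigma,\kappa],\kappa]=-4\Sigma$, and right multiplication by $\kappa$ does not increase norms. So $4\|\ell(\Sigma)\|\le\|\ell(\Sigma)\|$, that is, $\ell(\Sigma)=0$. The same applies to the unitary conjugates of $\Sigma$, which span the traceless Hermitian matrices. Thus $h=\la\,,\ra\eta$ on $T'\times T'$ with $\eta=2\ell(I)/k$, and $(\eta\kappa)^\perp=0$ by (\ref{ell}).

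Finally, (\ref{cyc}) for $(u_1x,u_2y,Z,u_2w)$ with $Z\in T''$ gives
\[
h(Z,X\tau)=h(X,(Z\tau)^\top),
\]
where $X=u_1x$ and $\tau=y^*w$. By linearity this holds for all $X\in T'$ and all $k\times k$ matrices $\tau$. Fix $\xi\in N$, and let $\phi(X)$ be the $T''$-component of $A_\xi X$. Then $\phi(X\tau)=(\phi(X)\tau^*)^\top$. For unitary $\tau$ this gives $\|\phi(X\tau)\|\le\|\phi(X)\|$, and equality follows by using $\tau^{-1}$. So $\phi(X\tau)=\phi(X)\tau^*$ for unitary $\tau$, and by linearity for all $\tau$. Computing $\phi(X\tau_1\tau_2)$ in two ways, we obtain $\phi(X)[\tau_1^*,\tau_2^*]=0$. As $k\ge2$, this forces $\phi=0$. Hence $h(T',T'')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Let $\mathcal N=\{X\in T: h(X,\cdot)=\la X,\cdot\ra\eta\}$. This is a common eigenspace of the shape operators, and it contains $T'$. Let $X,X'\in T'$, and let $Z\in T$ be orthogonal to $\mathcal N$. By (\ref{ricci}), $R^\perp(X,Z)=0$. Since $M$ is semi-parallel, $R(X,Z)$ commutes with all shape operators, and so it preserves $\mathcal N$. Therefore
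\[
0=\la R(X,Z)Z,X'\ra=c\la XZ^*Z,X'\ra+\la h(Z,Z),\eta\ra\la X,X'\ra,
\]
that is,
\begin{equation}\label{ZZ}
cZ^*Z=-\la h(Z,Z),\eta\ra I.
\end{equation}
In particular, $Z$ is zero or has rank $k$.

On an open dense subset of $M$, the field $\eta$ and the distributions $T'$ and $\mathcal N$ are smooth. There we have $(\bar\nabla_Xh)(Y,W)=\la Y,W\ra\nabla^\perp_X\eta$ for $Y,W\in\mathcal N$. So the Codazzi equation for $(u_1x,u_1y,W)$, with $W\in\mathcal N\cap T''$, gives $(W\kappa)^\perp=0$. It follows that $\mathcal N\kappa\subset T$ for all skew-Hermitian $\kappa$.

Consequently the tangent vector $\eta\kappa$ is orthogonal to $\mathcal N$, and so it vanishes whenever $\rank\kappa<k$. By our assumption on $k$, such $\kappa$ span the skew-Hermitian matrices. Hence $\eta=0$. Now (\ref{ZZ}) gives $\mathcal N=T$, so $h=0$ on a dense set, and $M$ is totally geodesic.

We have also shown that $T\kappa\subset T$ at points of this set. The skew-Hermitian matrices generate the real algebra of all $k\times k$ matrices over $\mathbb F$. So $T$ consists of all matrices with columns in an $\mathbb F$-subspace of $\mathbb F^m$. This is the tangent space of a totally geodesic $G_k(\mathbb F_{m'+k})$, or of its dual, and the theorem follows.
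\end{proof}

\end{document}
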